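\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Po}{\mathbb{P}}
\newcommand{\Oo}{\mathbb{O}}
\newcommand{\inc}{\mathrel{\bot}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\Cycl}{Cycl}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inp}{in}
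\DeclareMathOperator{\out}{out}
\newcommand{\LL}{\mathrm{ll}}
\newcommand{\PP}{\mathrm{pp}}

\title{A complexity dichotomy for valued constraint satisfaction\\ on posets with a linear extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complexity of a family of optimisation problems that contains both the Poset-SAT problems of Kompatscher and Pham and the temporal valued constraint satisfaction problems of Bodirsky, Bonnet and Semani\v{s}inov\'a. An instance is a sum of cost functions from a fixed finite set. A solution is a partial order together with a linear extension, and each cost function may depend on both orders. We prove that every such problem is in P or NP-complete.

These problems are the valued constraint satisfaction problems over the random ordered poset. Each of them is a temporal problem, or is tractable because of one of four binary operations, or encodes 3-SAT by a primitive positive construction. In particular, the Bodirsky--Pinsker conjecture holds for all reducts of the random ordered poset.
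\end{abstract}

\section{Introduction}

The events of a distributed computation are ordered in two ways. Causality is a partial order, and a clock arranges the events in a linear order that extends it \cite{Lamport}. A specification may refer to both orders. It may also contain preferences, which can be violated at a price. One then asks for the cheapest arrangement of the events.

Each of the two orders is well understood by itself. For linear time, Bodirsky and K\'ara \cite{BK} proved that every satisfiability problem is in P or NP-complete. Bodirsky, Bonnet and Semani\v{s}inov\'a \cite{BBS} extended this to problems with costs. For partially ordered time, Kompatscher and Pham \cite{KP} proved the dichotomy for problems without costs, after earlier work of Broxvall and Jonsson \cite{BJ}. The results without costs are cases of the Bodirsky--Pinsker conjecture on reducts of finitely bounded homogeneous structures, which is open in general (see \cite{Book,DW}). Dichotomies involving several orders are known for combinations of temporal problems over independent orders \cite{BGR} and for first-order expansions of algebraic powers of $(\Q;<)$ \cite{Products}. They do not cover a partial order tied to a linear extension.

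We strengthen the theorem of Kompatscher and Pham in two directions at once: constraints may mention a linear extension as well as the partial order, and they may have arbitrary rational costs. The dichotomy persists. To our knowledge each of the two extensions is new by itself.

The outline of the proof follows \cite{KP}. We pass to a homogeneous Ramsey structure, study endomorphisms through canonical functions as in \cite{Reducts,KP}, and recover the partial order on an interval by fixing constants. We do not use the dichotomy of \cite{KP}. Its analysis of binary polymorphisms is replaced by a single hardness result: if the constraints force a disjunction $x\leq y\lor u\leq v$ without forcing either disjunct, then they encode 3-SAT. The absence of such disjunctions is a form of the convexity of Nelson and Oppen \cite{NO}, and our algorithm uses their method of exchanging implied facts. Failure of convexity for equalities was used to prove hardness in \cite{BG}. From \cite{BBS} we take the idea of studying a valued structure through the ordinary relations that it expresses. We use the temporal classifications \cite{BK,BBS} and the list of reducts of the random poset \cite{Reducts} as black boxes.

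Section~\ref{sec:prelim} defines the problems and Section~\ref{sec:algebra} collects the tools. Section~\ref{sec:cores} contains a pre-classification by endomorphisms. The algorithm is given in Section~\ref{sec:algorithm} and the hardness proof in Section~\ref{sec:hard}. In Section~\ref{sec:convex} we show that no other case occurs, and in Section~\ref{sec:main} we derive the algebraic and the complexity dichotomy.

\section{Preliminaries}\label{sec:prelim}

An \emph{ordered poset} $(A;\leq,\prec)$ consists of a partial order $\leq$ and a strict linear order $\prec$ such that $x<y$ implies $x\prec y$. We write $x\inc y$ for incomparability, and
\[ x\lhd y \quad\text{for}\quad x\inc y\ \land\ x\prec y. \]
Thus every pair satisfies exactly one of $=,<,>,\lhd,\rhd$. For sets, $X\prec Y$ means that $x\prec y$ for all $x\in X$ and $y\in Y$. Chains, antichains and up-sets refer to $\leq$, and a singleton is both a chain and an antichain. Intervals and initial or final segments refer to $\prec$.

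The \emph{type} of a tuple is the set of atomic formulas that it satisfies. Its \emph{poset type} records only $\leq$, and its \emph{linear type} records only $\prec$ and $=$. Reversing both orders turns an ordered poset into an ordered poset, so every statement below has a \emph{dual}.

\subsection{The problems}

A \emph{cost function} of arity $k$ assigns a value in $\Q\cup\{\infty\}$ to each type of $k$-tuples. It is \emph{crisp} if its values lie in $\{0,\infty\}$. We identify a relation $R$ with the crisp function $[R]$ that is $0$ exactly on $R$. A finite set $\Gamma$ of cost functions defines the following problem.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{$\VCSP(\Gamma)$:}\\
\textsc{Instance}: Variables $x_1,\dots,x_n$, a finite sum $\phi$ of terms $R(x_{i_1},\dots,x_{i_k})$ with $R\in\Gamma$, and a threshold $u\in\Q$.\\
\textsc{Question}: Can the variables be mapped to an ordered poset so that $\phi\leq u$?}}
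\medskip

\noindent If $\Gamma$ is crisp, this is a satisfiability problem and we write $\CSP(\Gamma)$.

\begin{example}
Every partial order has a linear extension. Hence the problems Poset-SAT$(\Phi)$ of \cite{KP} are those where $\Gamma$ is crisp and depends only on poset types. The \emph{temporal} VCSPs of \cite{BBS} are those where $\Gamma$ depends only on linear types.
\end{example}

\begin{example}\label{ex:easy}
Let $\Gamma$ consist of the relations $<$, $\bot$ and $u<v\to(y\prec x\lor z\prec x)$, and of the binary function that is $0$ on incomparable pairs and $1$ elsewhere. We will see that $\VCSP(\Gamma)$ is in P.
\end{example}

\begin{example}\label{ex:hard}
Let $T(x,y)$ be the relation $x<y\lor y\lhd x$. Then $\CSP(\{T\})$ asks whether the vertices of a digraph can be ordered so that every directed cycle has at least two backward arcs. Indeed, given such an ordering, let $<$ be the transitive closure of the forward arcs. Conversely, a solution can be made injective by splitting points into incomparable copies, and then $\prec$ is such an ordering. We will see that this problem is NP-complete.
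\end{example}

All these problems are in NP, since one can guess the type of $(x_1,\dots,x_n)$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every finite set $\Gamma$ of cost functions on ordered posets, $\VCSP(\Gamma)$ is in P or NP-complete.
\end{theorem}

\subsection{The random ordered poset}

Two finite ordered posets with a common part can be amalgamated: take the transitive closure of the union of the partial orders, and any linear order that extends both linear orders. The Fra\"iss\'e limit $\Oo=(P;\leq,\prec)$ of the finite ordered posets is the \emph{random ordered poset}. It is homogeneous and $\omega$-categorical, and every countable ordered poset embeds into it. The structure $\Po=(P;\leq)$ is the random poset, and $(P;\prec)$ is isomorphic to $(\Q;<)$.

We use amalgamation freely to choose points. A configuration that is consistent over a finite set $C\subseteq P$ can be realised in any $\prec$-position compatible with $C$. If $C=\emptyset$, it can also be made incomparable to finitely many given points. For example,
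\begin{equation}\label{eq:interpolate}
x\prec z\iff \exists y\ (x\lhd y\lhd z).
\end{equation}

The types are the orbits of $\Aut(\Oo)$ on tuples. So we regard $\Gamma$ as a set of $\Aut(\Oo)$-invariant functions on powers of $P$, and we let all variables range over $P$. The crisp sets $\Gamma$ are then the \emph{reducts} of $\Oo$, that is, the structures on $P$ that are first-order definable in $\Oo$.

\section{The universal-algebraic approach}\label{sec:algebra}

We refer to \cite{Book} for primitive positive (pp) definitions, polymorphisms and related background.

\subsection{Expressibility and polymorphisms}

For a cost function $R$, let $\Feas(R)$ be the set of \emph{feasible} tuples, those of finite cost. Let $\Opt(R)$ be the set of feasible tuples of minimum cost. Let $\langle\Gamma\rangle$ be the closure of $\Gamma\cup\{[=]\}$ under sums of terms, minimisation over variables, $\Feas$ and $\Opt$.

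\begin{lemma}[{\cite[Lemma 4.6]{BSL}}]\label{lem:express}
If $\Gamma'\subseteq\langle\Gamma\rangle$ is finite, then $\VCSP(\Gamma')$ reduces to $\VCSP(\Gamma)$ in polynomial time.
\end{lemma}

Let $\Gamma^*$ be the reduct of $\Oo$ whose relations are all crisp members of $\langle\Gamma\rangle$. It is closed under pp-definitions. If $\Gamma$ is crisp, then $\Gamma^*$ consists of the relations pp-definable in $\Gamma$. In an $\omega$-categorical structure, a nonempty relation is pp-definable if and only if all polymorphisms preserve it \cite{BN}. Consequently, for all tuples $s,t$ of the same length, $\Gamma^*$ contains the relations
\[ \{g(t): g\in\End(\Gamma^*)\}\qquad\text{and}\qquad S(s,t):=\{h(s,t): h\in\Pol(\Gamma^*)\text{ binary}\}. \]

We also use the usual \emph{compactness} argument. Consider a condition on the types of the images of finite tuples. If it can be met on every finite set by some $k$-ary polymorphism, then by K\"onig's lemma a single polymorphism meets it everywhere.

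\subsection{Primitive positive constructions}

A \emph{pp-power} of $\Delta$ is a structure on a finite power of the domain of $\Delta$ whose relations are pp-definable in $\Delta$. We say that $\Delta$ \emph{pp-constructs} every structure homomorphically equivalent to one of its pp-powers. This notion is transitive and yields polynomial-time reductions. It covers pp-interpretations. It also covers the addition of finitely many constants to an $\omega$-categorical \emph{model-complete core}, that is, a structure whose automorphisms are dense in its endomorphisms \cite{BOP}.

We call $\Delta$ \emph{hard} if it pp-constructs the Boolean structure with the eight ternary clause relations, whose CSP is 3-SAT. Equivalently, $\Delta$ pp-constructs all finite structures. Such a construction uses only finitely many relations. So by Lemma~\ref{lem:express}, if $\Gamma^*$ is hard then $\VCSP(\Gamma)$ is NP-hard.

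\subsection{Canonical functions}

Let $C\subseteq P$ be finite. A function $f\colon P^n\to P$ is \emph{canonical over $C$} if the type of $f(t^1,\dots,t^n)$ depends only on the types of the tuples $t^1,\dots,t^n$ over $C$. The finite ordered posets form a Ramsey class \cite{PTW}, which gives the following.

\begin{theorem}[\cite{BPT,BPcan}]\label{thm:canonical}
Let $g\colon P^n\to P$ and let $C$ be finite. Consider the functions $\alpha\circ g(\beta_1,\dots,\beta_n)$, where $\alpha,\beta_1,\dots,\beta_n\in\Aut(\Oo)$ and the $\beta_i$ fix $C$ pointwise. Their closure under pointwise convergence contains a function that is canonical over $C$ and agrees with $g$ on $C^n$.
\end{theorem}

We call such a function a \emph{canonisation} of $g$ over $C$.

\subsection{Known classifications}

Put $d(x,y)=0$ if $x<y$, $d(x,y)=2$ if $y<x$, and $d(x,y)=1$ otherwise. Antisymmetry and transitivity give
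\[ d(x,y)+d(y,x)=2\qquad\text{and}\qquad d(x,z)\leq d(x,y)+d(y,z). \]
Let $\Cycl(x,y,z)$ be the relation $d(x,y)+d(y,z)+d(z,x)=2$; it is the relation of that name in \cite{KP}. Apart from $\Sym(P)$, the closed groups above $\Aut(\Po)$ are obtained by adding an order-reversing map, a rotation, both or neither \cite[Theorem 1]{Reducts}. Rotations preserve $\Cycl$, and order-reversing maps send it to its reverse $\Cycl(z,y,x)$. We need only this consequence.

\begin{theorem}[\cite{Reducts}]\label{thm:groups}
If $G$ is a closed group with $\Aut(\Po)\subseteq G\subsetneq\Sym(P)$, then every element of $G$ preserves or reverses $\Cycl$.
\end{theorem}

Fix a point $0\in P$. The \emph{ll-order} is the following linear order on $P^2$. First come the pairs $(x,y)$ with $x\preceq 0$, ordered lexicographically by $(x,y)$. They are followed by the other pairs, ordered lexicographically by $(y,x)$. Let $\LL$ be an operation that embeds this order into $(P;\prec)$. Let $\PP$ be an operation with $\PP(x,y)\preceq\PP(x',y')$ if and only if either $x\preceq0$ and $x\preceq x'$, or $0\prec x,x'$ and $y\preceq y'$. Both operations have duals. A \emph{temporal structure} is a reduct of $(P;\prec)$.

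\begin{theorem}[\cite{BK}; see {\cite[Chapter 12]{Book}}]\label{thm:temporal}
Let $\Delta$ be a temporal structure.
\begin{enumerate}
\item If $\Delta$ has a finite signature, then $\Delta$ is hard or $\CSP(\Delta)$ is in P. The criterion separating these cases is decidable.
\item If $\Delta$ contains $\prec$ and is not hard, then it is preserved by $\LL$, $\PP$ or one of their duals.
\item If $\Delta$ has a finite signature and is preserved by $\LL$ or its dual, then $\CSP(\Delta)$ is in P.
\end{enumerate}
\end{theorem}

Item 2 uses that each of the tractable operations $\min$, $\mathrm{mi}$ and $\mathrm{mx}$ of \cite{BK} generates $\PP$.

\begin{theorem}[\cite{BBS}]\label{thm:valuedtemporal}
Every temporal VCSP is in P or NP-complete.
\end{theorem}

\section{A pre-classification by endomorphisms}\label{sec:cores}

From now on $\Gamma$ is a finite set of cost functions and $M=\End(\Gamma^*)$. The monoid $M$ is closed and contains $\Aut(\Oo)$.

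\begin{definition}
$\Gamma$ is \emph{degenerate} if every finite subset of $P$ is mapped to a chain by some element of $M$, or if the same holds with antichains.
\end{definition}

\begin{lemma}\label{lem:degenerate}
If $\Gamma$ is degenerate, then $\VCSP(\Gamma)$ is a temporal VCSP.
\end{lemma}

\begin{proof}
Let $Q\subseteq P$ be a chain, respectively an antichain, with $(Q;\prec)\cong(\Q;<)$. If an instance $\phi$ has a finite optimum, then $\Opt(\phi)$ is nonempty and preserved by $M$. So it contains a tuple from $Q$. Hence restricting the variables to $Q$ changes no optimum. On $Q$ the type of a tuple is determined by its linear type.
\end{proof}

The rest of this section proves the following proposition, so we assume throughout that $\Gamma$ is not degenerate.

\begin{proposition}\label{prop:pre}
Suppose that $\Gamma$ is not degenerate.
\begin{enumerate}
\item $\Gamma^*$ is a model-complete core.
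\item Let $c_1<c_2<c_3<c_4$ and $D=\{x: c_2<x<c_3\}$. Every $g\in M$ that fixes $c_1,\dots,c_4$ maps $D$ into $D$ and preserves $<$ on $D$.
\item If $M$ preserves $<$, then $\Aut(\Po)\subseteq M$ or $M$ preserves $\prec$.
\end{enumerate}
\end{proposition}

\subsection{Canonical endomorphisms}

A finite set $C$ cuts $P\setminus C$ into $|C|+1$ intervals, which we call \emph{the intervals} of $C$. An \emph{orbit} is an orbit on $P\setminus C$ of the pointwise stabiliser of $C$ in $\Aut(\Oo)$. An orbit $X$ is given by a triple $(L_X,U_X,J_X)$. Here $L_X$ and $U_X$ are the sets of elements of $C$ that are below and above its points with respect to $<$, and $J_X$ is its interval. Every orbit is dense in its interval and induces a copy of $\Oo$.

For distinct orbits we write $X\sqsubset Y$ if
\[ L_X\subseteq L_Y,\qquad U_Y\subseteq U_X,\qquad U_X\cap L_Y=\emptyset,\qquad J_X=J_Y\text{ or }J_X\prec J_Y. \]

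\begin{observation}\label{obs:embed}
Let $X\sqsubset Y$, let $A$ be a finite ordered poset and let $F$ be an up-set of $A$. Suppose that $J_X=J_Y$ or that $F$ is a final segment. Then $A$ embeds into $\Oo$ with $A\setminus F$ in $X$ and $F$ in $Y$. Indeed, the conditions above ensure that the prescribed relations on $A\cup C$ form an ordered poset.

Moreover, $\sqsubset$ is connected, both on all orbits and on the orbits inside one interval. Indeed, $(\emptyset,U,J)$ is equal or $\sqsubset$-related to both $(L,U,J)$ and $(\emptyset,\emptyset,J)$. Also $(\emptyset,\emptyset,J)\sqsubset(\emptyset,\emptyset,J')$ whenever $J\prec J'$.
\end{observation}

\begin{lemma}\label{lem:oneorbit}
Let $f\in M$ be canonical over $C$ and let $X$ be an orbit. Then $f|_X$ is an embedding of ordered posets, or an embedding that reverses both orders.
\end{lemma}

\begin{proof}
Every finite set can be moved into $X$, so $f(X)$ is neither a chain nor an antichain. If the $\lhd$-pairs of $X$ were sent to $=$, $<$ or $>$, then \eqref{eq:interpolate}, applied in $X$, would make $f(X)$ a chain. So they are sent to $\lhd$ or $\rhd$, and by \eqref{eq:interpolate} $f$ is strictly monotone for $\prec$ on $X$. Since $f(X)$ is not an antichain, the $<$-pairs are sent to comparable pairs. Monotonicity determines their direction.
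\end{proof}

We call $f$ \emph{positive} or \emph{negative} on $X$ accordingly. The next lemma is an instance of the method of \cite{MP}.

\begin{lemma}\label{lem:core}
For every $g\in M$ and every tuple $t$ there is $g'\in M$ with $g'(g(t))=t$. Hence all elements of $M$ are injective, and $\Gamma^*$ is a model-complete core.
\end{lemma}

\begin{proof}
Call $t$ \emph{recurrent} if the first statement holds for $t$ and all $g\in M$. This depends only on the type of $t$, and it passes to subtuples. There are finitely many types of each length, so $M$ maps every tuple to a recurrent one. By compactness, some element of $M$ maps all tuples to recurrent ones. Its canonisation over $\emptyset$ does so too. By Lemma~\ref{lem:oneorbit} the image of this canonisation realises all types. So all tuples are recurrent.

The finite restrictions of elements of $M$ are therefore closed under inverses, and they form a back-and-forth system. So each of them extends to an automorphism of $\Gamma^*$.
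\end{proof}

\begin{lemma}\label{lem:twoorbits}
Let $f\in M$ be canonical over $C$, let $X\sqsubset Y$, and let $f$ be positive on $X$. Then $f$ is positive on $Y$, and there is $k\in\{0,1\}$ such that
\begin{equation}\label{eq:k}
d(f(x),f(y))=d(x,y)+k\qquad\text{for all }x\in X,\ y\in Y.
\end{equation}
\end{lemma}

\begin{proof}
Below, letters $x$ denote points of $X$ and letters $y$ denote points of $Y$. All configurations exist by Observation~\ref{obs:embed}. Let $a$ and $b$ be the values of $d(f(x),f(y))$ for $x<y$ and for $x\lhd y$, respectively. A configuration with $x_1<y$, $x_2\lhd y$ and $x_1<x_2$ gives $a\leq b$ by the triangle inequality. The same configuration with $x_1\inc x_2$ gives $b\leq a+1$.

Suppose that $a=b$. Cut a finite ordered poset $A$ into an initial and a final segment, embed them into $X$ and $Y$, and apply $f$. Comparability inside each segment does not change. If $a=1$, all pairs across the cut become incomparable. Unless $A$ is an antichain, a suitable cut thus decreases the number of comparable pairs. If $a\neq1$, all pairs across the cut become comparable. Unless $A$ is a chain, a suitable cut thus increases this number. Iterating shows in both cases that $\Gamma$ is degenerate, a contradiction.

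So $b=a+1$, and we put $k=a$. Take $x\lhd y_1<y_2$ with $x<y_2$. If $f$ were negative on $Y$, then $f(y_2)<f(y_1)$ would give $b\leq a$. So $f$ is positive on $Y$.

We have proved \eqref{eq:k} for $x\prec y$. If $y\prec x$, then $y\lhd x$, since $y<x$ would force $X=Y$. Choose $x'<x$ and $y'>y$ with $x'\lhd y'$. Then $1+k=d(f(x'),f(y'))\leq d(f(x),f(y))$. Next choose $x''<y$ with $x''\inc x$. Then $d(f(x),f(y))\leq d(f(x),f(x''))+d(f(x''),f(y))=1+k$.
\end{proof}

Suppose that $f$ is negative on some orbit $X$. Composing $f$ with an isomorphism $\Oo\to X$ gives an embedding $\rho\in M$ that reverses both orders. The map $\rho\circ f$ is canonical over $C$ and has the opposite sign on every orbit. Lemma~\ref{lem:twoorbits}, applied to $f$ and to $\rho\circ f$, shows that $\sqsubset$-related orbits have the same sign. By connectivity, \emph{either $f$ or $\rho\circ f$ is positive on all orbits}.

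\subsection{The case where $\Aut(\Po)\not\subseteq M$}

In this subsection we assume that $\Aut(\Po)\not\subseteq M$. Let $f\in M$ be canonical over $C$ and positive on all orbits.

\begin{lemma}\label{lem:oneinterval}
Let $J$ be an interval of $C$. If $X\sqsubset Y$ are orbits in $J$, then $f$ is an embedding on $X\cup Y$. Moreover, $f$ preserves $\prec$ on $J$.
\end{lemma}

\begin{proof}
Let $k$ be as in \eqref{eq:k}. If $f$ preserves $\prec$ on $X\cup Y$, then $k=0$ and $f$ is an embedding there. So suppose that $f$ reverses the linear order of a pair $(x,y)\in X\times Y$, and hence of all pairs of its type. Let $x_0\in X$ and $y_0\in Y$ be arbitrary. If $x\prec y$, we can choose the pair with $x\prec x_0$ and $y_0\prec y$, which gives $f(y_0)\prec f(x_0)$. If $y\prec x$, we get $f(x_0)\prec f(y_0)$ in the same way. So one of $f(X)$ and $f(Y)$ precedes the other. By \eqref{eq:k}, $f(X)\prec f(Y)$ if $k=0$, and $f(Y)\prec f(X)$ if $k=1$.

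Let $A$ be a finite ordered poset with an up-set $F$. We claim that $M$ can move $F$ to the end of the linear order, keeping the partial order on $A$ and the linear orders on $F$ and on $A\setminus F$. For $k=0$, embed $A$ as in Observation~\ref{obs:embed} and apply $f$. For $k=1$, this step turns $A\setminus F$ into a final segment, and hence into an up-set. Repeat the step with the roles of $F$ and $A\setminus F$ exchanged. For $x\in A\setminus F$ and $y\in F$, the first step adds $1$ to $d(x,y)$ and the second adds $1$ to $d(y,x)$. So the partial order is restored, and $F$ comes last. This proves the claim.

Now let $a_1,\dots,a_n$ be any linear extension of $(A;\leq)$. Moving the up-sets $\{a_j,\dots,a_n\}$ to the end, for $j=2,\dots,n$ in turn, produces this extension. So every finite partial isomorphism of $\Po$ is a restriction of an element of $M$. This gives $\Aut(\Po)\subseteq M$, a contradiction.

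Finally, let $X,Y,Z$ be orbits in $J$. If $f$ preserves $\prec$ on $X\cup Y$ and on $Y\cup Z$, then it does so on $X\cup Z$, because $Y$ is dense in $J$. The last statement follows by connectivity.
\end{proof}

Let $x\prec y$. We say that $f$ \emph{keeps} $(x,y)$ if it preserves the type of this pair. It \emph{turns} $(x,y)$ if either $x<y$ and $f(y)\lhd f(x)$, or $x\lhd y$ and $f(y)<f(x)$. A pair that is kept or turned is \emph{regular}.

\begin{lemma}\label{lem:twointervals}
Let $J\prec J'$ be intervals of $C$. Then one of $f(J)$ and $f(J')$ precedes the other. Let $X\sqsubset Y$ be orbits in $J$ and $J'$, respectively. All pairs in $X\times Y$ are kept if $f(J)\prec f(J')$, and all are turned otherwise.
\end{lemma}

\begin{proof}
Such orbits $X,Y$ exist by Observation~\ref{obs:embed}. Let $k$ be as in \eqref{eq:k}, and let $x_0\in J$ and $y_0\in J'$. If $k=0$, choose $(x,y)\in X\times Y$ with $x_0\prec x<y\prec y_0$. Then $f(x_0)\prec f(x)<f(y)\prec f(y_0)$. If $k=1$, choose $x\lhd y$ with $x\prec x_0$ and $y_0\prec y$. Then $f(y_0)\prec f(y)<f(x)\prec f(x_0)$. Together with \eqref{eq:k} this proves the lemma.
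\end{proof}

For $c\in C$ and an interval $J$, the set $f(J)$ lies on one side of $f(c)$. Indeed, this holds for each orbit by canonicity, the orbits in $J$ are dense in $J$, and $f$ is increasing on $J$.

Fix $c\in C$, and let $J^-$ and $J^+$ be the intervals immediately before and after $c$. Let $L$ and $U$ be the sets of elements of $C$ strictly below and above $c$. Consider the orbits
\[ X_1=(L,U\cup\{c\},J^-),\quad X_2=(L,U,J^-),\quad X_3=(L,U,J^+),\quad X_4=(L\cup\{c\},U,J^+). \]
Their points relate to $C\setminus\{c\}$ as $c$ does, and they satisfy $x<c$, $x\lhd c$, $c\lhd x$ and $c<x$, respectively. We have $X_1\sqsubset X_2$, $X_1\sqsubset X_3$ and $X_2\sqsubset X_3$.

\begin{lemma}\label{lem:constant}
The pairs $(x,c)$ with $x\in X_1\cup X_2$ and the pairs $(c,x)$ with $x\in X_3\cup X_4$ are regular.
\end{lemma}

\begin{proof}
By duality it suffices to treat $X_1\cup X_2$. Let $u_i=d(f(x),f(c))$ for $x\in X_i$. Some point of $X_1$ is below some point of $X_2$, so $u_1\leq u_2$ by Lemma~\ref{lem:oneinterval}. Both values lie in $\{0,1\}$ if $f(J^-)$ precedes $f(c)$, and both lie in $\{1,2\}$ otherwise. So if $u_1<u_2$, the pairs are kept in the first case and turned in the second.

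Suppose that $u_1=u_2$. Let $A$ be a finite ordered poset that is not an antichain, and let $a$ be a maximal element that is not minimal. Let $A'$ arise from $A$ by making $a$ incomparable to all other elements. Embed each of $A$ and $A'$ into $\{c\}\cup X_1\cup X_2\cup X_3$ with $a\mapsto c$. This is possible because substituting an ordered poset for $c$ in $C$ gives an ordered poset.

The images of $A$ and $A'$ under $f$ have the same type. For pairs avoiding $a$, this follows from Lemmas~\ref{lem:oneinterval} and~\ref{lem:twointervals}. For pairs containing $a$, it follows from $u_1=u_2$. By Lemma~\ref{lem:core}, some element of $M$ therefore maps $A$ to $A'$. Since $A'$ has fewer comparable pairs, iterating maps $A$ to an antichain. So $\Gamma$ is degenerate, a contradiction.
\end{proof}

The \emph{cyclic order} of $\prec$ consists of the cyclic shifts of the triples $x\prec y\prec z$.

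\begin{lemma}\label{lem:cyclic}
Every $g\in M$ preserves or reverses the cyclic order of $\prec$. Moreover, $g$ preserves $<$ if and only if it preserves $\prec$.
\end{lemma}

\begin{proof}
Let $f$ be as above. Consider a triple with $x\lhd y\lhd z$ and $x<z$ whose three pairs are regular. Then $f$ preserves its cyclic order, because each of the three other arrangements contradicts transitivity:
\begin{itemize}
\item $f(x)\prec f(z)\prec f(y)$ gives $f(x)<f(z)<f(y)$ and $f(x)\inc f(y)$;
\item $f(y)\prec f(x)\prec f(z)$ gives $f(y)<f(x)<f(z)$ and $f(y)\inc f(z)$;
\item $f(z)\prec f(y)\prec f(x)$ gives $f(z)<f(y)<f(x)$ and $f(z)\inc f(x)$.
\end{itemize}
Apply this to triples from three orbits of the form $(\emptyset,\emptyset,J)$. It follows that the sets $f(J)$ appear in the same cyclic order as the intervals $J$. Next apply it to triples $(x,c,z)$ with $x\in X_2$ and $z\in X_3$. It follows that $f(c)$ lies in the cyclic gap leading from $f(J^-)$ to $f(J^+)$. Hence $f$ preserves the cyclic order on $C$.

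Now let $g\in M$ and let $C$ be any finite set. A canonisation of $g$ over $C$ is positive, possibly after composing it with $\rho$. So $g$ preserves or reverses the cyclic order on $C$. As $C$ is arbitrary, the first statement follows.

Suppose that $g$ preserves $<$ or $\prec$. Let $c\prec c'$, and let $f$ be a canonisation of $g$ over $\{c,c'\}$. Then $f$ preserves the same relation as $g$, so it is positive. If $g$ preserves $<$, choose $x,y$ with $c<x\prec y<c'$. Lemma~\ref{lem:oneinterval} gives $f(c)<f(x)\prec f(y)<f(c')$, so $g(c)\prec g(c')$. If $g$ preserves $\prec$ and $c<c'$, choose $x$ with $c<x<c'$. By Lemma~\ref{lem:constant} the pairs $(c,x)$ and $(x,c')$ are regular, and hence they are kept. So $g(c)<g(c')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pre}]
Item 1 is Lemma~\ref{lem:core}, and item 3 follows from Lemma~\ref{lem:cyclic}. For item 2, let $g\in M$ fix $c_1,\dots,c_4$.

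Suppose first that $\Aut(\Po)\subseteq M$. The group $\Aut(\Gamma^*)$ is dense in $M$, and it is not $\Sym(P)$ because $\Gamma$ is not degenerate. By Theorem~\ref{thm:groups}, $g$ preserves or reverses $\Cycl$. Since it fixes $(c_1,c_2,c_3)$, it preserves $\Cycl$. Now $x\in D$ is equivalent to $\Cycl(c_2,x,c_3)$. For $x,y\in D$, the relation $x<y$ is equivalent to $\Cycl(c_2,x,y)$. The claim follows.

Otherwise $g$ preserves the cyclic order of $\prec$ by Lemma~\ref{lem:cyclic}. So it preserves $\prec$ on the points between $c_1$ and $c_4$, and in particular on $Z=\{x:c_1<x<c_4\}$. Let $\iota\colon\Oo\to Z$ be an isomorphism. Then $g\circ\iota\in M$ preserves $\prec$, and hence $<$. So $g$ preserves $<$ on $Z$, which contains $D\cup\{c_2,c_3\}$.
\end{proof}

\section{Tractable problems given by four operations}\label{sec:algorithm}

We consider two partial orders on $P^2$. In the \emph{weak product}, $(x,y)$ is below or equal to $(x',y')$ if $x\leq x'$ and $y\leq y'$. In the \emph{strict product}, $(x,y)$ is strictly below $(x',y')$ if $x<x'$ and $y<y'$. Each of them is extended by the lexicographic order of $\prec$, by the ll-order and by the dual ll-order. This gives six countable ordered posets. We fix embeddings of them into $\Oo$, named as follows.
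\[
\begin{array}{c|ccc}
 & \text{lexicographic} & \text{ll} & \text{dual ll}\\ \hline
\text{weak product} & e_\leq & \ell_\leq & \ell^{\partial}_\leq\\
\text{strict product} & e_< & \ell_< & \ell^{\partial}_<
\end{array}
\]
On the partial order alone, the two rows are the operations $e_\leq$ and $e_<$ of \cite{KP}.

\begin{definition}
A binary operation $f$ \emph{improves} $\Gamma$ if $R(f(s,t))\leq\min\{R(s),R(t)\}$ for all $R\in\Gamma$ and all $s,t\in\Feas(R)$.
\end{definition}

For crisp $\Gamma$ this just says that $f$ is a polymorphism. The set $\Gamma$ of Example~\ref{ex:easy} is improved by $\ell_<$, since $\LL$ preserves $y\prec x\lor z\prec x$.

\begin{theorem}\label{thm:algorithm}
If one of $\ell_\leq,\ell_<,\ell^\partial_\leq,\ell^\partial_<$ improves $\Gamma$, then $\VCSP(\Gamma)$ is in P.
\end{theorem}

\begin{proof}
By duality we may assume that the operation $\ell$ is $\ell_\leq$ or $\ell_<$. Let $e$ be the lexicographic operation in the same row. If all entries of $s$ precede $0$, then $e(s,t)$ and $\ell(s,t)$ have the same type. So $e$ improves $\Gamma$ as well.

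A \emph{fact} is an atom $x=y$ or $x\leq y$ if $\ell=\ell_\leq$, and an atom $x=y$ or $x<y$ if $\ell=\ell_<$. The facts true in $\ell(s,t)$, or in $e(s,t)$, are exactly those true in both $s$ and $t$.

Let $\phi$ be an instance and let $F$ be a set of facts on its variables. For a term $R$ of $\phi$, let $R_F$ be the set of assignments to the variables of this term that are feasible and satisfy all facts of $F$ on these variables. The relation $R_F$ is preserved by $\ell$ and $e$. Let $R_F^\prec$ be the set of tuples that have the linear type of some tuple in $R_F$. This temporal relation is preserved by $\LL$. To see this, realise two given linear types in $R_F$, the first of them in the required position relative to $0$, and apply $\ell$.

Let $T_F$ be the temporal instance consisting of all constraints $R_F^\prec$ and of the facts in $F$, with $\leq$ and $<$ replaced by $\preceq$ and $\prec$. Only finitely many temporal relations arise from $\Gamma$ in this way. They are preserved by $\LL$, as is $\neq$. By Theorem~\ref{thm:temporal} we can solve $T_F$ in polynomial time, even with additional constraints $\neq$ and $\prec$.

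Start with $F=\emptyset$ and repeat the following steps until $F$ is stable.
\begin{enumerate}
\item Close $F$ under the axioms of equality and of partial orders.
\item Reject if some $R_F$ is empty. Add every fact that holds in all tuples of some $R_F$.
\item Reject if $T_F$ is unsatisfiable. Add $x=y$ whenever $T_F\land x\neq y$ is unsatisfiable.
\end{enumerate}
There are only quadratically many facts, so this takes polynomial time. Every added fact holds in all feasible assignments of $\phi$. Hence a rejection is correct.

Suppose that there is no rejection. Since $\LL$ is injective, combining solutions of $T_F$ gives a solution whose equalities are exactly those in $F$. We can compute one by adding all the other disequalities and then deciding $\prec$ pair by pair. This solution is a linear extension of the partial order described by $F$. We thus obtain an assignment $a$ in $\Oo$ that satisfies $T_F$ and whose facts are exactly $F$.

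We claim that $a$ is feasible. Fix a term $R$. Some $s\in R_F$ has the same linear type as $a$ on the variables of $R$. Applying $e$ repeatedly to representatives of all types in $R_F$ gives a tuple $t\in R_F$ that satisfies only the facts common to all of $R_F$. By step 2, these are the facts of $F$ on the variables of $R$. In particular $s$ and $t$ have the same equalities. So $e(s,t)\in R_F$ has the linear type of $s$ and the facts of $t$, and therefore it has the type of $a$ on these variables.

Finally, let $b$ be any feasible assignment. It satisfies $F$, so $e(a,b)$ has the same type as $a$. Hence $\phi(a)=\phi(e(a,b))\leq\phi(b)$, and $a$ is optimal.
\end{proof}

\section{The NP-hardness of non-convex relations}\label{sec:hard}

\begin{definition}
A tuple $t$ of a relation $R$ is a \emph{least tuple} if every atom $x_i\leq x_j$ true in $t$ is true in all tuples of $R$. A reduct of $\Oo$ is \emph{convex} if each of its nonempty pp-definable relations has a least tuple.
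\end{definition}

\begin{theorem}\label{thm:nonconvex}
Let $\Delta$ be a reduct of $\Oo$ in which $<$ and $\not\leq$ are pp-definable. If $\Delta$ is not convex, then it is hard.
\end{theorem}

\begin{proof}
Let $R$ be a nonempty pp-definable $m$-ary relation without a least tuple. The conditions $z_i\not\leq z_j$ that are individually satisfiable in $R$ are then not jointly satisfiable in $R$. Take a minimal jointly unsatisfiable set of them. It has at least two members, say $z_i\not\leq z_j$ and $z_k\not\leq z_l$. Imposing its other members on $R$ gives a pp-definable relation $S$ such that
\[ S(z)\ \text{ implies }\ z_i\leq z_j\ \lor\ z_k\leq z_l. \]
By minimality there are $b^1,b^0\in S$ with $b^1_i\not\leq b^1_j$ and $b^0_k\not\leq b^0_l$. We choose them so that $x\lhd y$ for all entries $x$ of $b^0$ and $y$ of $b^1$. For $z\in P^m$ put $\val(z)=1$ if $z_i\not\leq z_j$, and $\val(z)=0$ otherwise.

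Call a propositional formula $\Phi$ in conjunctive normal form \emph{layered} if its clauses have two or three literals and its variables are given levels in $\{1,2,3\}$ that are distinct within each clause. We list the literals of a clause by increasing level. The multigraph $G(\Phi)$ has an edge between the variables of any two consecutive literals of a clause.

For each variable $p$ take a \emph{block} $z^p$ of $m$ new variables, and put
\[ \inp(p)=z^p_i,\qquad \out(p)=z^p_j,\qquad \inp(\neg p)=z^p_k,\qquad \out(\neg p)=z^p_l. \]
Let $\widehat\Phi$ be the conjunction of all formulas $S(z^p)$ and, for each clause $\lambda_1\lor\dots\lor\lambda_r$, of
\begin{equation}\label{eq:clause}
\bigwedge_{h<r}\out(\lambda_h)<\inp(\lambda_{h+1})\qquad\text{and}\qquad \inp(\lambda_1)\not\leq\out(\lambda_r).
\end{equation}

\emph{Claim 1. For every solution of $\widehat\Phi$, the assignment $p\mapsto\val(z^p)$ satisfies $\Phi$.}

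By the choice of $S$, every false literal $\lambda$ satisfies $\inp(\lambda)\leq\out(\lambda)$. If all literals of a clause were false, transitivity would contradict \eqref{eq:clause}.

\emph{Claim 2. Suppose that $G(\Phi)$ has no parallel edges and no cycle of length $3$ or $4$, and let $\alpha$ satisfy $\Phi$. Then $\widehat\Phi$ has a solution in which each $z^p$ has the type of $b^{\alpha(p)}$. The blocks of level $1$ can be made pairwise incomparable and placed one after another in any given order.}

Take disjoint copies of the tuples $b^{\alpha(p)}$ and place them one after another by increasing level. Add the arcs $\out(\lambda_h)<\inp(\lambda_{h+1})$ of \eqref{eq:clause} and close under transitivity. Every arc raises the level. So the result is an ordered poset, the types of the blocks do not change, and distinct blocks of level $1$ remain incomparable.

Suppose that $\inp(\lambda_1)\leq\out(\lambda_r)$ for some clause. This is witnessed by steps inside blocks and by arcs. The arcs form a level-increasing path in $G(\Phi)$, which has at most two edges. By the assumption on $G(\Phi)$, it is the path of the clause itself. Hence $\inp(\lambda_h)\leq\out(\lambda_h)$ for all $h$. But some $\lambda_h$ is true under $\alpha$, and for this literal the inequality fails by the choice of $b^0$ and $b^1$. This proves Claim 2.

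Now let $\sigma=\lambda_1\lor\lambda_2\lor\lambda_3$ be one of the eight clauses in which $\lambda_h\in\{p_h,\neg p_h\}$. Put
\[ \Phi_\sigma=(q_1\lor q_2\lor q_3)\land\bigwedge_{h=1}^3\big((\neg q_h\lor r_h)\land(\neg r_h\lor\lambda_h)\big). \]
Give $p_h$ level $1$ and $q_h$ level $h$, and give $r_1,r_2,r_3$ the levels $2,3,2$. Then $\Phi_\sigma$ is layered, and $\sigma$ is obtained from it by existentially quantifying the $q_h$ and $r_h$. The graph $G(\Phi_\sigma)$ is a tree. If some of the $p_h$ are identified, all resulting cycles have length at least $5$.

Let $R_\sigma$ be the ternary relation on $P^m$ defined by $\widehat{\Phi_\sigma}$, with the blocks of the $q_h$ and $r_h$ existentially quantified. The eight relations $R_\sigma$ form a pp-power of $\Delta$. By Claim 1, $\val$ is a homomorphism from this power to the 3-SAT structure. Conversely, let $\alpha$ satisfy $\sigma$. Identify the variables $p_h$ that have the same value, and apply Claim 2. By homogeneity we get $(b^{\alpha(p_1)},b^{\alpha(p_2)},b^{\alpha(p_3)})\in R_\sigma$. So $v\mapsto b^v$ is a homomorphism in the other direction.
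\end{proof}

Proposition~\ref{prop:pre} lets us apply this theorem without knowing in advance that $<$ is pp-definable.

\begin{proposition}\label{prop:convex}
Suppose that $\Gamma$ is not degenerate and $\Gamma^*$ is not hard. Then $\Gamma^*$ is convex and contains $<$ and $\not\leq$. Moreover, $\Aut(\Po)\subseteq M$ or $\Gamma^*$ contains $\prec$.
\end{proposition}

\begin{proof}
For every binary relation $N$ that contains $\lhd$ and is contained in $\bot$, we have
\begin{equation}\label{eq:notleq}
x\not\leq y\iff\exists u,v\ \big(u<x\land y<v\land N(u,v)\big).
\end{equation}
Indeed, $x\leq y$ would give $u<v$. If $x\not\leq y$, add a first point $u<x$ and a last point $v>y$ with only the comparabilities forced by transitivity. Then $u\lhd v$.

Let $\bar c=(c_1,\dots,c_4)$ and $D$ be as in Proposition~\ref{prop:pre}. Let $M_{\bar c}$ be the stabiliser of $\bar c$ in $M$. For every tuple $t$, the set $\{g(t):g\in M_{\bar c}\}$ is pp-definable in $(\Gamma^*,\bar c)$. The set $D$ is a single orbit over $\bar c$. So by Proposition~\ref{prop:pre}, both $D$ and the restriction of $<$ to $D$ have this form. Starting from a $\lhd$-pair of $D$ we obtain a relation $N$ on $D$ that contains $\lhd$. It is contained in $\bot$: otherwise Lemma~\ref{lem:core} would give an element of $M_{\bar c}$ mapping a $<$-pair of $D$ to an incomparable pair.

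Let $\Delta$ be the structure on $D$ with all relations on $D$ that are pp-definable in $(\Gamma^*,\bar c)$. It is a reduct of $(D;\leq,\prec)\cong\Oo$, because tuples in $D$ of the same type have the same type over $\bar c$. It contains $<$, and it contains $\not\leq$ by \eqref{eq:notleq}. Since $\Gamma^*$ is a model-complete core, it pp-constructs $\Delta$. So $\Delta$ is not hard, and by Theorem~\ref{thm:nonconvex} it is convex. For every $k$-ary relation $R$ of $\Gamma^*$, the relation $R\cap D^k$ of $\Delta$ realises the same types as $R$. Hence $\Gamma^*$ is convex.

Suppose that $M$ does not preserve $<$. As its elements are injective, every $<$-pair can then be mapped to a pair in $\not\leq$. So for an injective tuple $t$, no atom $x_i\leq x_j$ with $i\neq j$ holds throughout $\{g(t):g\in M\}$. A least tuple of this relation is an antichain. Thus $\Gamma$ is degenerate, a contradiction.

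So $M$ preserves $<$, and by Lemma~\ref{lem:core} also $\bot$. The images under $M$ of a $<$-pair form the relation $<$. The images of a $\lhd$-pair form a relation $N$ as in \eqref{eq:notleq}. Hence $\Gamma^*$ contains $<$ and $\not\leq$. If $\Aut(\Po)\not\subseteq M$, then $M$ preserves $\prec$ by Proposition~\ref{prop:pre}. In that case $N$ is $\lhd$, and $\Gamma^*$ contains $\prec$ by \eqref{eq:interpolate}.
\end{proof}

\section{The convex case}\label{sec:convex}

Throughout this section $\Gamma$ is not degenerate and $\Gamma^*$ is not hard, so Proposition~\ref{prop:convex} applies. Our aim is the following.

\begin{theorem}\label{thm:convex}
If $\Gamma$ is not degenerate and $\Gamma^*$ is not hard, then one of $\ell_\leq,\ell_<,\ell^\partial_\leq,\ell^\partial_<$ improves $\Gamma$.
\end{theorem}

\subsection{Binary polymorphisms}

For $a,b\in P^2$ write $a\leq^* b$ if $h(a)\leq h(b)$ for all binary $h\in\Pol(\Gamma^*)$. The projections show that $\leq^*$ is contained in the weak product. It contains the strict product, since $\Gamma^*$ contains $<$. It is invariant under $\Aut(\Oo)^2$ and under exchanging the two coordinates. So the pairs whose coordinates have the types $(<,=)$ or $(=,<)$ either all belong to $\leq^*$, or none does. Hence $\leq^*$ is the weak or the strict product. We let $e$, $\ell$ and $\ell^\partial$ be the operations in the corresponding row of the table in Section~\ref{sec:algorithm}.

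\begin{lemma}\label{lem:lex}
If $\Aut(\Po)\subseteq M$, then $\ell\in\Pol(\Gamma^*)$. If $\Gamma^*$ contains $\prec$, then $e\in\Pol(\Gamma^*)$.
\end{lemma}

\begin{proof}
Let the pairs $(s_i,t_i)$ enumerate a finite subset of $P^2$. A least tuple of $S(s,t)$ comes from a polymorphism $f$ that satisfies
\begin{equation}\label{eq:least}
f(a)\leq f(b)\iff a\leq^* b
\end{equation}
on this subset. By compactness some polymorphism $f$ satisfies \eqref{eq:least} everywhere. In particular, $f$ is injective. Since $f(s,t)$ and $\ell(s,t)$ always have the same poset type, the first statement follows.

Now let $\Gamma^*$ contain $\prec$. By Theorem~\ref{thm:canonical} we may assume that $f$ is canonical over $\emptyset$. After possibly exchanging its arguments, $a_1\lhd b_1$ and $a_2\rhd b_2$ imply $f(a)\prec f(b)$. Let $a,b$ be any pairs with $a_1\prec b_1$. Choose $m\in P^2$ with $a_1\lhd m_1\lhd b_1$, $a_2\lhd m_2$ and $b_2\lhd m_2$. Then $f(a)\prec f(m)$ because $f$ preserves $\prec$, and $f(m)\prec f(b)$. So $a_1\prec b_1$ implies $f(a)\prec f(b)$.

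By canonicity, injectivity and \eqref{eq:interpolate}, the maps $f(x,\cdot)$ are all increasing or all decreasing for $\prec$. In the first case $f$ induces the lexicographic order. In the second case $f(x,f(x,y))$ does. This operation also satisfies \eqref{eq:least}: one implication holds for every polymorphism, and the other follows by applying \eqref{eq:least} twice. So some polymorphism induces the same ordered poset on $P^2$ as $e$, and hence $e\in\Pol(\Gamma^*)$.
\end{proof}

Let $s,t$ be injective $k$-tuples, and let $I$ be the set of indices of an initial segment of $s$. The \emph{shuffle} of $s$ and $t$ at $I$ is the linear type in which the indices in $I$ come first, ordered as in $s$, followed by the others, ordered as in $t$. A relation is \emph{shuffle-closed} if it realises every shuffle of any two of its injective tuples.

\begin{lemma}\label{lem:shuffle}
If $\Gamma^*$ contains $\prec$, then all its relations are shuffle-closed, or all of them satisfy the dual condition.
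\end{lemma}

\begin{proof}
The relations of $\Gamma^*$ that depend only on linear types form a temporal structure $\Delta$. It contains $\prec$ and is not hard. By Theorem~\ref{thm:temporal} and duality, we may assume that $\LL$ or $\PP$ preserves $\Delta$.

For a $k$-ary relation $R$ of $\Gamma^*$, define
\[ R^\diamond(u_1,v_1,\dots,u_k,v_k)\iff\exists x\ \Big(R(x)\land\bigwedge_{i}u_i\prec x_i\prec v_i\Big). \]
A witness $x$ can always be chosen distinct from and incomparable to all $u_i$ and $v_i$. So $R^\diamond$ depends only on linear types, and it belongs to $\Delta$.

Let $s,t\in R$ be injective, and let $I$ be as above. Surround the entries of $s$ by pairwise disjoint closed intervals, and do the same for $t$. The endpoints form two tuples of $R^\diamond$. Move the first tuple so that the intervals with index in $I$ precede $0$ and the others follow $0$. Applying $\LL$ or $\PP$ gives a tuple of $R^\diamond$ whose intervals are pairwise disjoint and ordered according to the shuffle. Any witness for this tuple realises the shuffle in $R$.
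\end{proof}

\begin{lemma}\label{lem:ll}
One of $\ell$ and $\ell^\partial$ is a polymorphism of $\Gamma^*$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:convex}, Lemmas~\ref{lem:lex} and~\ref{lem:shuffle} and duality, we may assume that $e\in\Pol(\Gamma^*)$ and that all relations of $\Gamma^*$ are shuffle-closed. It suffices to show that $\ell(s,t)\in S(s,t)$ whenever the pairs $(s_i,t_i)$ are distinct.

The relation $S(s,t)$ contains the injective tuples $e(s,t)$ and $e(t,s)$. Their shuffle at $\{i:s_i\preceq0\}$ is the linear type of $\ell(s,t)$. So some injective $r\in S(s,t)$ has this linear type. By the definition of $\leq^*$, every atom $x_i\leq x_j$ true in $e(s,t)$ is true in $r$. Therefore $e(r,e(s,t))\in S(s,t)$ has the linear type of $r$ and the poset type of $e(s,t)$. This is the type of $\ell(s,t)$.
\end{proof}

\subsection{Costs}

\begin{lemma}\label{lem:softorder}
Let $\phi\in\langle\Gamma\rangle$. If $x_i\leq x_j$ holds throughout $\Opt(\phi)$, then it holds throughout $\Feas(\phi)$.
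\end{lemma}

\begin{proof}
Suppose not. Let $c$ be the minimum of $\phi$, and let $c'$ be its minimum subject to $x_i\not\leq x_j$. Then $c<c'<\infty$. Consider
\[ \psi(x,y)=\phi(x)+\phi(y)+[x_j<y_i]+[x_i\not\leq y_j]. \]
By transitivity, every feasible tuple satisfies $x_i\not\leq x_j$ or $y_i\not\leq y_j$. So $\psi\geq c+c'$. Both alternatives occur with cost $c+c'$: take disjoint tuples attaining $c$ and $c'$ as $x$ and $y$, in either order, place $x$ before $y$, add $x_j<y_i$, and close under transitivity. A tuple satisfying both alternatives costs at least $2c'$. Hence $\Opt(\psi)$ has no least tuple, which contradicts convexity.
\end{proof}

\begin{lemma}\label{lem:softlinear}
Let $R\in\Gamma$. Feasible tuples of the same poset type have the same cost under $R$.
\end{lemma}

\begin{proof}
Let $s$ be feasible, and let $O$ be the set of all tuples of the same poset type as $s$. It is pp-definable from $<$ and $\not\leq$. We show that $s\in\Opt(R+[O])$. If $\Aut(\Po)\subseteq M$, then $\Opt(R+[O])$ is a nonempty $\Aut(\Po)$-invariant subset of $O$, so it equals $O$.

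Otherwise $\Gamma^*$ contains $\prec$. Suppose that $s$ is not optimal. Add to $R+[O]$, one at a time, the constraints $x_i\prec x_j$ that are true in $s$. At the end only the type of $s$ is feasible, so the minimum increases at some step. This gives $\phi\in\langle\Gamma\rangle$ with minimum $c$ such that $\phi+[x_i\prec x_j]$ has a finite minimum $c'>c$. Put
\[ W(u,v)=\min_x\big(\phi(x)+[u\prec x_j]+[x_i\prec v]\big). \]
If $u\prec v$, we can place an optimal tuple between $u$ and $v$, so $W(u,v)=c$. If $v\preceq u$, then $x_i\prec x_j$ is forced. Take a tuple with $x_i\prec x_j$ of cost $c'$, and place the entries up to $x_i$ before $v$ and the others after $u$. This shows that $W(u,v)=c'$.

As in the temporal case \cite{BBS}, $\Opt(W(u,v)+W(v,w)+W(w,u))$ is now the cyclic order of $\prec$. This relation is not shuffle-closed, since $u\prec w\prec v$ is a shuffle of $u\prec v\prec w$ and $w\prec u\prec v$. Dually, it fails the dual condition. This contradicts Lemma~\ref{lem:shuffle}.
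\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By Lemma~\ref{lem:ll} and duality we may assume that $\ell\in\Pol(\Gamma^*)$. Let $R\in\Gamma$ and $s,t\in\Feas(R)$, and put $\phi=R+[S(s,t)]$. Since $\Feas(R)$ is a relation of $\Gamma^*$, we have $\Feas(\phi)=S(s,t)$. This relation contains $s$, $t$ and $\ell(s,t)$. By the definition of $\leq^*$, the tuple $\ell(s,t)$ is a least tuple of it.

By convexity, $\Opt(\phi)$ has a least tuple $r$. By Lemma~\ref{lem:softorder}, $r$ is also a least tuple of $S(s,t)$. So $r$ and $\ell(s,t)$ have the same poset type, and Lemma~\ref{lem:softlinear} gives
\[ R(\ell(s,t))=R(r)\leq\min\{R(s),R(t)\}. \qedhere \]
\end{proof}

\section{Main results}\label{sec:main}

\subsection{An algebraic dichotomy}

Lemma~\ref{lem:degenerate} and Theorem~\ref{thm:convex} together give the following classification.

\begin{theorem}\label{thm:classification}
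Let $\Gamma$ be a finite set of cost functions on ordered posets. At least one of the following holds.
\begin{enumerate}
\item $\Gamma$ is degenerate, and $\VCSP(\Gamma)$ is the temporal VCSP obtained by restricting $\Gamma$ to a dense chain or antichain.
\item One of $\ell_\leq,\ell_<,\ell^\partial_\leq,\ell^\partial_<$ improves $\Gamma$.
\item $\Gamma^*$ pp-constructs all finite structures.
\end{enumerate}
\end{theorem}

If $\Gamma$ depends only on poset types, then item 2 just says that $e_\leq$ or $e_<$ improves $\Gamma$. So the two operations of \cite{KP} still account for all non-temporal tractable problems on posets when costs are allowed.

For crisp languages we obtain the Bodirsky--Pinsker conjecture for the reducts of $\Oo$.

\begin{corollary}\label{cor:BP}
Let $\Gamma$ be a reduct of $\Oo$ with a finite signature. If $\Gamma$ does not pp-construct all finite structures, then $\CSP(\Gamma)$ is in P.
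\end{corollary}

\begin{proof}
If $\Gamma$ is degenerate, then by compactness it is homomorphically equivalent to its temporal restriction, and Theorem~\ref{thm:temporal} applies. Otherwise we use Theorems~\ref{thm:convex} and~\ref{thm:algorithm}.
\end{proof}

\subsection{A complexity dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We go through the cases of Theorem~\ref{thm:classification}. In the first case the dichotomy holds by Theorem~\ref{thm:valuedtemporal}. In the second, $\VCSP(\Gamma)$ is in P by Theorem~\ref{thm:algorithm}. In the third, it is NP-complete by Lemma~\ref{lem:express}.
\end{proof}

For crisp languages the border between the two complexities is also decidable. We do not address this question for general costs.

\begin{corollary}
Assume that $\mathrm{P}\neq\mathrm{NP}$. Given quantifier-free definitions of a reduct $\Gamma$ of $\Oo$ with a finite signature, one can decide whether $\CSP(\Gamma)$ is in P.
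\end{corollary}

\begin{proof}
If $\Gamma$ is degenerate, then by compactness and Theorem~\ref{thm:canonical} it has a canonical endomorphism whose image is a chain or an antichain. By \eqref{eq:interpolate} this map is constant or strictly monotone for $\prec$. If it is decreasing, its square is increasing. So $\Gamma$ is degenerate if and only if it is preserved by a constant map, by a $\prec$-preserving map into a chain, or by a $\prec$-preserving map into an antichain. Preservation by these three maps, or by the four binary operations, is a finite condition on types. In the degenerate case we then apply Theorem~\ref{thm:temporal}. Otherwise $\CSP(\Gamma)$ is in P exactly if one of the four operations preserves $\Gamma$.
\end{proof}

We close with the relation $T$ of Example~\ref{ex:hard}. A triple with $x\lhd y\lhd z$ and $x<z$ is a directed triangle of $T$, whereas $T$ is acyclic on chains and on antichains. So $\{T\}$ is not degenerate. The operations $e_\leq$ and $e_<$ send a $<$-pair and a $\rhd$-pair, both of which lie in $T$, to a $\lhd$-pair, which does not. Hence none of the four operations preserves $T$, and $\CSP(\{T\})$ is NP-complete.

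\end{document}
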